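\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{I}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\trace}{trace}
\numberwithin{equation}{section}

\begin{document}

\title[Codimension of surfaces with parallel mean curvature]
{A short proof of the reduction theorem for surfaces with parallel
mean curvature vector in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of D. Fetcu's reduction of codimension
theorem for surfaces with nonzero parallel mean curvature vector in
a non-flat complex space form. Such a surface either is totally real
and pseudo-umbilical or lies in a totally geodesic complex
submanifold of complex dimension at most $4$. This bound is sharp,
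and the original one was $5$. We also give a short proof of Fetcu's
non-existence result for $2$-spheres with constant K\"ahler angle.
\end{abstract}

\maketitle

\section{Introduction}

In 1974 S.-T. Yau showed that a surface with parallel mean curvature
vector in a real space form is minimal in an umbilical hypersurface,
or else is contained in an umbilical submanifold of dimension $3$
(see \cite{Y}). H. Alencar, M. do Carmo and R. Tribuzy found a
similar alternative in the products $M^n(c)\times\mathbb{R}$ (see
\cite{AdCT}). The non-flat complex space forms were treated by
D. Fetcu in \cite{F}. His reduction theorem says that a surface with
nonzero parallel mean curvature vector in such a space is totally
real if it is pseudo-umbilical, and lies in a complex space form of
complex dimension at most $5$ if it is not.

A shorter proof, which extends to all symmetric spaces, was given by
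M. J. Ferreira and R. Tribuzy (see \cite{FT}). Later, H. Bibi,
B.-Y. Chen, D. Fetcu and C. Oniciuc lowered the bound to $4$ for
totally real surfaces (Theorem 5.5 in \cite{BCFO}). In the
non-pseudo-umbilical case these proofs follow a common plan. A
bundle containing the image of the second fundamental form is shown
to be parallel by means of the Ricci and Codazzi equations, and a
theorem of J. H. Eschenburg and R. Tribuzy (see \cite{ET}) then
produces the submanifold. Both \cite{F} and \cite{FT} appeal to real
analyticity to pass from an open subset to the whole surface.

Our aim is to give a proof that needs none of these tools. We choose
the submanifold at a single non-umbilical point, and restrict to the
surface the linear equations which define it. The leading Taylor term
$F$ of this restriction would have to satisfy
$F_{uu}+F_{vv}=F_{uv}=0$, and our choice excludes all nonzero
solutions. So the contact is of infinite order, and a one-paragraph
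estimate with Cauchy's formula shows that the surface stays in the
submanifold.

The study of the leading Taylor term and this estimate are classical
techniques, due to T. Carleman and to P. Hartman and A. Wintner (see
\cite{C,HW}). Unique continuation for height functions has also been
used to make a local reduction of codimension global (see, for
example, \cite{LX}); here it yields the local reduction as well. For
the pseudo-umbilical case we keep the argument of \cite{FT}.

Section $2$ sets up the two equations on which the proof rests. In
Section $3$ we prove the reduction theorem, with the bound $4$, and
show that this bound is optimal. Section $4$, which is not needed for
that theorem, gives a short proof of the result on $2$-spheres with
constant K\"ahler angle in \cite{F}.

\section{A linear system}

Let $N=N^n(\rho)$ be $\mathbb{C}P^n(\rho)$ or $\mathbb{C}H^n(\rho)$,
with constant holomorphic sectional curvature $\rho\neq 0$, complex
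structure $J$ and Levi-Civita connection $\nabla^N$. Throughout,
$x:\Sigma^2\rightarrow N$ is a smooth isometric immersion of a
connected surface, with second fundamental form $\sigma$, shape
operator $A$ and parallel mean curvature vector $H\neq 0$. In
particular, $|H|$ is constant. If $(u,v)$ are isothermal coordinates,
with $ds^2=\lambda^2(du^2+dv^2)$, then the definition of $H$ and its
parallelism read
\begin{equation}\label{eq:pmc}
\nabla^N_{\partial_u}x_u+\nabla^N_{\partial_v}x_v=2\lambda^2H,
\qquad \nabla^N_XH=-A_HX,
\end{equation}
for $X$ tangent to $\Sigma^2$. The surface is \emph{pseudo-umbilical}
if $A_H=|H|^2\id$ everywhere. Since $\trace A_H=2|H|^2$, this fails
exactly when $A_H$ has distinct eigenvalues at some point. The
surface is \emph{totally real} if $JT\Sigma^2\perp T\Sigma^2$.

We regard $\mathbb{C}H^n$ as the unit ball in
$\mathbb{C}^n\subset\mathbb{C}P^n$. By a \emph{subspace} of $N$ we
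mean a nonempty intersection of $N$ with a complex projective
subspace. A subspace of complex dimension $r$ is a closed, totally
geodesic copy of $N^r(\rho)$.

The holomorphic isometries of $N$ are projective maps and act
transitively. Hence each point of $N$ is the origin of inhomogeneous
coordinates $w\in\mathbb{C}^n$ in which a constant multiple of
$\log(1+\varepsilon|w|^2)$ is a K\"ahler potential, where
$\varepsilon=\rho/|\rho|$. The subspaces through this point are given
by homogeneous complex linear equations in $w$. We identify tangent
vectors with elements of $\mathbb{C}^n$, so that $J$ is
multiplication by $i$. The Christoffel symbols have the well-known
form $\Gamma^l_{jk}=\varphi_j\delta^l_k+\varphi_k\delta^l_j$, that is,
\begin{equation}\label{eq:conn}
\nabla^N_XY=X(Y)+\varphi(X)Y+\varphi(Y)X,\qquad
\varphi=-\frac{\varepsilon\sum_j\bar w_j\,dw_j}{1+\varepsilon|w|^2},
\end{equation}
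where $X(Y)$ is the ordinary derivative of $Y$ along $X$. Note that
$\varphi$ vanishes at the origin.

Now let $P$ be a subspace and let $q\in\Sigma^2$ satisfy
$x(q)\in P$. We center the coordinates $w$ at $x(q)$ and the
coordinate $z=u+iv$ at $q$. We choose a complex linear map
$\ell:\mathbb{C}^n\rightarrow\mathbb{C}^m$ such that $P$ is given by
$\ell(w)=0$, and define, near $q$,
$$
f=\ell(x)\quad\textnormal{and}\quad h=\ell(H).
$$
Inserting \eqref{eq:conn} in \eqref{eq:pmc} and applying $\ell$, we
obtain the linear system
\begin{align}
f_{uu}+f_{vv}&=2\lambda^2h-2\varphi(x_u)f_u-2\varphi(x_v)f_v,
\label{eq:f}\\
dh(X)&=-df(A_HX)-\varphi(H)\,df(X)-\varphi(X)h.
\label{eq:h}
\end{align}

\section{Reduction of the codimension}

\begin{lemma}\label{lemma_contact}
Suppose that, at a point $p$, the operator $A_H$ has eigenvalues
$\mu_1\neq\mu_2$, with orthonormal eigenvectors $e_1,e_2$. Let $P$ be
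the subspace through $x(p)$ with tangent space
$$
\Span_{\mathbb{C}}\{e_1,\,e_2,\,H(p),\,\sigma(e_1,e_1)\}.
$$
Then the functions $f$ and $h$ associated with $P$ and $p$ vanish to
infinite order at $p$.
\end{lemma}

\begin{proof}
Take isothermal coordinates with $\partial_u=e_1$ and
$\partial_v=e_2$ at $p$. By \eqref{eq:conn}, $x_{uu}(p)$ is the sum of
$\sigma(e_1,e_1)$ and a vector tangent to the surface. So the choice
of $P$ gives
\begin{equation}\label{eq:initial}
f=f_u=f_v=f_{uu}=h=0\quad\textnormal{at } p.
\end{equation}

Suppose that the Taylor series of the pair $(f,h)$ at $p$ is not
zero, and let $(F,G)$ be its first nonzero homogeneous term, of
degree $k\geq 1$. Since $\varphi$ vanishes at $x(p)$, equations
\eqref{eq:f} and \eqref{eq:h} show that $f_{uu}+f_{vv}$,
$h_u+\mu_1f_u$ and $h_v+\mu_2f_v$ are $O(|z|^k)$. Therefore
$$
F_{uu}+F_{vv}=0,\qquad G_u=-\mu_1F_u,\qquad G_v=-\mu_2F_v.
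$$
From $G_{uv}=G_{vu}$ and $\mu_1\neq\mu_2$ we get $F_{uv}=0$. Then
$F_{uu}=-F_{vv}$ depends neither on $v$ nor on $u$, so $F$ is a
combination of $u$, $v$ and $u^2-v^2$. Now \eqref{eq:initial} gives
$F=0$. It follows that $dG=0$, and so $G=0$, a contradiction.
\end{proof}

The next lemma is a case of Carleman's unique continuation theorem,
and we include its classical proof (see \cite{C,HW}).

\begin{lemma}\label{lemma_continuation}
Let $P$ be any subspace and let $x(q)\in P$. If the associated
functions $f$ and $h$ vanish to infinite order at $q$, then $x$ maps
a neighborhood of $q$ into $P$.
\end{lemma}

\begin{proof}
Set $W=(f_z,\overline{f_{\bar z}},h)$, so that
$W_{\bar z}=(f_{z\bar z},\overline{f_{z\bar z}},h_{\bar z})$. By
\eqref{eq:f} and \eqref{eq:h}, there is a constant $C$ such that
$|W_{\bar z}|\leq C|W|$ on a small disk $D=\{|z|<\delta\}$.
Shrinking $D$, we may assume that $4\delta C\leq\frac12$. Take a
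smooth function $\chi$ with compact support in $D$ and equal to $1$
for $|z|\leq\delta/2$. As $W$ vanishes to infinite order at $0$, the
functions
$$
W_k=\Big(\frac{\delta}{2z}\Big)^k\chi W,\qquad k\geq 1,
$$
are smooth and compactly supported in $D$. For $\zeta\in D$ we have
the Cauchy--Pompeiu formula and an elementary bound for its kernel,
$$
W_k(\zeta)=\frac1\pi\int_D\frac{(W_k)_{\bar z}}{\zeta-z}\,du\,dv,
\qquad \frac1\pi\int_D\frac{du\,dv}{|\zeta-z|}\leq 4\delta.
$$
The factor $(\delta/(2z))^k$ is holomorphic for $z\neq0$ and has
modulus at most $1$ wherever $\chi_{\bar z}\neq 0$. Hence
$$
\sup|W_k|\leq 4\delta\sup|(W_k)_{\bar z}|
\leq\tfrac12\sup|W_k|+4\delta\sup|\chi_{\bar z}W|.
$$
Thus $\sup|W_k|$ is bounded independently of $k$, which forces $W=0$
for $|z|<\delta/2$. On this disk $df=0$, and so $f=f(q)=0$.
\end{proof}

For pseudo-umbilical surfaces we follow Remark 2 in \cite{FT}.

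\begin{lemma}\label{lemma_umbilical}
If $\Sigma^2$ is pseudo-umbilical, then it is totally real.
\end{lemma}

\begin{proof}
We have $\nabla^N_XH=-|H|^2X$, with $|H|$ constant, and therefore
$$
R^N(x_u,x_v)H=-|H|^2\big(\nabla^N_{\partial_u}x_v
-\nabla^N_{\partial_v}x_u\big)=0.
$$
On the other hand, for any surface and any orthonormal tangent basis
$\{e_1,e_2\}$, the standard formula for the curvature tensor of $N$
gives
\begin{equation}\label{eq:curv}
R^N(e_1,e_2)H=\frac{\rho}{4}J\big(\langle Je_2,H\rangle e_1
-\langle Je_1,H\rangle e_2+2\langle Je_2,e_1\rangle H\big).
\end{equation}
Taking the inner product with $JH$, we find
$\langle Je_2,e_1\rangle=0$.
\end{proof}

These three lemmas give the reduction theorem.

\begin{theorem}\label{th_red}
Let $x:\Sigma^2\rightarrow N^n(\rho)$, $\rho\neq 0$, be an isometric
immersion of a connected surface whose mean curvature vector is
parallel and nonzero. Then either
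\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical and totally real, or
\item $\Sigma^2$ is not pseudo-umbilical and $x(\Sigma^2)$ is
contained in a totally geodesic complex submanifold $N^r(\rho)$, with
$r\leq 4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma_umbilical}, we may assume that $A_H$ has distinct
eigenvalues at some point $p$. Let $P$ be the subspace in Lemma
\ref{lemma_contact}, which has complex dimension at most $4$, and let
$U$ be the interior of $x^{-1}(P)$. Lemmas \ref{lemma_contact} and
\ref{lemma_continuation} show that $p\in U$.

If $q$ lies in the closure of $U$, then $x(q)\in P$, and we can form
the functions $f$ and $h$ associated with $P$ and $q$. On the part of
$U$ where they are defined we have $f=0$, and then $h=0$ by
\eqref{eq:f}. By continuity, both vanish to infinite order at $q$, so
$q\in U$ by Lemma \ref{lemma_continuation}. Thus $U$ is nonempty,
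open and closed, and $U=\Sigma^2$.
\end{proof}

\begin{remark}
The bound $4$ is optimal for both signs of $\rho$. In the coordinates
$w$ on $N^4(\rho)$, consider the torus
$$
(a\cos s,\,a\sin s,\,b\cos t,\,b\sin t),\qquad
0<a<b,\quad a^2+b^2<1.
$$
The real points form a totally geodesic real space form $M^4$, and
the torus lies in a geodesic sphere $S^3\subset M^4$ centered at the
origin. Let $\nu$ be a unit normal of the torus in $S^3$ and $\xi$ a
unit normal of $S^3$ in $M^4$. Since $S^3$ is umbilical in $M^4$, both
are parallel in the normal bundle of the torus, and $A_\xi=\beta\id$
for a constant $\beta$. The metric of $S^3$ is a constant multiple of
the Euclidean one, so $A_\nu$ has eigenvalues $cb/a$ and $-ca/b$, for
a constant $c\neq0$. Hence $H=\alpha\nu+\beta\xi$, with $\alpha$ a
nonzero constant. So $H$ is parallel and nonzero, and
$A_H=\alpha A_\nu+\beta^2\id$ has distinct eigenvalues. The complex
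affine hull of the torus is $\mathbb{C}^4$, so no proper subspace of
$N^4(\rho)$ contains it.
\end{remark}

\begin{remark}
We have found the bound $4$ stated only for totally real surfaces
(see \cite{BCFO}), but it is also within reach of the earlier method.
Indeed, in the notation of Lemma \ref{lemma_contact}, the Ricci
equation and \eqref{eq:curv} show that
$\sigma(e_1,e_2)\in\Span_{\mathbb{C}}\{e_1,e_2,H\}$, and this can be
combined with Theorem 1 in \cite{FT}.
\end{remark}

\section{A remark on $2$-spheres with constant K\"ahler angle}

Suppose that $\Sigma^2$ is oriented. Its K\"ahler angle $\theta$ is
given by $\cos\theta=\langle Je_1,e_2\rangle$, for any positive
orthonormal basis $\{e_1,e_2\}$. Consider the $1$-form
$\eta(X)=\langle JX,H\rangle$ on the surface. From $\nabla^NJ=0$ and
\eqref{eq:pmc} we get
$$
(\nabla_X\eta)(Y)=\langle J\sigma(X,Y),H\rangle
-\langle JY,A_HX\rangle.
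$$
Taking the trace and the skew-symmetric part in a positive
orthonormal basis of eigenvectors of $A_H$, we obtain
\begin{equation}\label{eq:eta}
\trace\nabla\eta=0\quad\textnormal{and}\quad
d\eta(e_1,e_2)=2|H|^2\cos\theta.
\end{equation}
Similar computations with the tangent part of $JH$ can be found in
\cite{BCFO,TU}. We can now recover the last theorem of \cite{F}.

\begin{theorem}
A $2$-sphere immersed in $N^n(\rho)$, $\rho\neq0$, with nonzero
parallel mean curvature vector and constant K\"ahler angle is totally
real and pseudo-umbilical. In particular, there is no such sphere on
which $H$ is non-umbilical.
\end{theorem}

\begin{proof}
By \eqref{eq:eta} and Stokes' theorem, the constant $\cos\theta$ is
zero. Then $\eta$ is a harmonic $1$-form on a sphere, so $\eta=0$.
Formula \eqref{eq:curv} now gives $R^N(X,Y)H=0$ for all tangent
vectors $X$ and $Y$. By \eqref{eq:pmc}, the tangent part of this
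equation is $(\nabla_XA_H)Y=(\nabla_YA_H)X$.

We finish with H. Hopf's argument (see \cite{HH}, and \cite{CO} for
totally real spheres). Let $Z=\partial/\partial z$ and extend the
metric complex bilinearly. Since $\nabla_{\bar Z}Z=0$ and
$\trace A_H$ is constant,
$$
\bar Z\langle A_HZ,Z\rangle
=\langle(\nabla_{\bar Z}A_H)Z,Z\rangle
=\langle(\nabla_ZA_H)\bar Z,Z\rangle
=\frac{\lambda^2}{4}Z(\trace A_H)=0.
$$
Thus $\langle A_HZ,Z\rangle\,dz^2$ is a holomorphic quadratic
differential on a sphere. It must vanish, which means that
$A_H=|H|^2\id$.
\end{proof}

\end{document}
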